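\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{On Phase Coexistence in $k$-Core Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Parisi and Rizzo indicate a first-order transition for the $4$-core of the four-dimensional hypercubic lattice. We prove that the nearest-neighbor model on $\Z^d$ has phase coexistence for $k=d+1-j$, with $j$ large and $d$ large but finite. On a whole interval of occupation probabilities, the core selected by empty boundaries has density at most $e^{-d}$ and does not percolate, while the core of the infinite lattice has density at least $1-(j+2)/d$. With empty boundaries the density drops within a window of width $O(d^{-2}\log d)$. The two phases coexist because the depinning threshold of a culling front depends on its orientation.
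\end{abstract}

\maketitle

In $k$-core, or bootstrap, percolation \cite{Chalupa} one occupies the sites of a lattice independently with probability $p$ and repeatedly culls those with fewer than $k$ occupied neighbors. Call a set of occupied sites \emph{stable} if each of its sites has at least $k$ neighbors in it. The $k$-core is the union of all stable sets.

On $\Z^d$ the core is empty for all $p<1$ when $k>d$ \cite{Schon}. Much is known about finite samples in that case, including the abruptness of the collapse \cite{HL} and its location in high dimension \cite{KP}. When $k\le d$ finite stable sets exist, and there are two natural thermodynamic limits. Large cubes with permanently occupied boundaries give the core of $\Z^d$, of density $\rho(p)$. Large cubes with empty boundaries give the union of the finite stable sets, of density $\rho_0(p)\le\rho(p)$. Since $\rho_0$ is left-continuous, a jump of $\rho$ at $p$ would force $\rho_0(p)<\rho(p)$.

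On the Bethe lattice the density has a jump accompanied by a square-root singularity \cite{Chalupa}, and the $1/d$ expansion preserves this picture \cite{HS}. Parisi and Rizzo \cite{PR} found numerically that for $k=d=4$ the transition is instead an ordinary first-order one. They located it with empty boundaries, and interpreted the dense phase seen below that point in periodic samples as metastable. A loop expansion \cite{Rizzo} and further simulations \cite{Xue,Shi} support the disappearance of the hybrid transition. Discontinuity is known for specially designed rules \cite{TBF}. On the hypercubic lattice, however, we know of no proof for any $k\le d$ that the drop in density is more than a steep crossover within a single phase.

In this work we prove that there are two phases. Write
\[
k=d+1-j,\qquad p=1-\frac{j+h}{d},\qquad \sigma=\sqrt j .
\]
\emph{There is an absolute constant $\kappa\in(0,1]$ with the following property. For every $\epsilon\in(0,\kappa)$, every $j\ge j_0(\epsilon)$ and every $d\ge d_0(j,\epsilon)$,}
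\begin{align}
\rho(p)&\ge 1-(j+2)/d &&\text{if } h\le\kappa/\sigma, \label{high}\\
\rho_0(p)&\le e^{-d} &&\text{if } h\ge\epsilon/\sigma. \label{low}
\end{align}
\emph{In the second case the union of the finite stable sets almost surely has no infinite cluster. Moreover, for fixed $u\in(0,1/2)$,}
\begin{equation}
\big|\{p:\ u<\rho_0(p)<1-u\}\big|\le C(j,u)\,\frac{\log d}{d^2}, \label{width}
\end{equation}
\emph{and $\rho_0\to1$ as $d\to\infty$ at any fixed $h<0$.}

Thus for $\epsilon/\sigma\le h\le\kappa/\sigma$ the boundary condition chooses between a dense percolating phase and a dilute non-percolating one. This is a statement at fixed finite $d$. In this range the dense phase is not merely metastable, since it survives all the nucleation centers of the infinite lattice. We do not treat $k=d=4$, and we prove neither a strict discontinuity in $p$ nor a bound on the correlation length.

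The quantity $h$ is the force driving a culling front, and it has to pay for the loops in the avalanches. We exhibit one orientation where this cost is at least of order $1/\sigma$, and a connected family of orientations where it is $o(1/\sigma)$. The first yields infinite stable sheets and the second excludes large finite stable sets. Orientation-dependent depinning is familiar from \cite{TKD}, and coexistence on an interval through anisotropy from Toom's model \cite{Toom,BG}. To deal with rare defects we adapt Lipschitz percolation \cite{Lip} and the multiscale treatment of sparse errors \cite{GR}. A related problem of growth around obstacles is solved in \cite{GH}. The arguments we need from these sources are reproved below.

\medskip

We start with a reduced model of a front on a lattice $\Z^B$, where $B$ is a finite set of directions. Let the $\xi_x$ be independent Poisson variables of mean $j+h$, with $0\le h\le1$, and set
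\[
\theta_x=|B|+j-\xi_x .
\]
Suppose a site of $\Z^d$ has lost one neighbor in each direction outside $B$, and $\xi_x$ of the opposite neighbors are vacant. Then it is culled once it loses $\theta_x$ neighbors in $\Z^B$.

The set $B$ consists of $f\le\sigma$ \emph{free} directions and $m$ \emph{lacunary} ones. The normal $n$ to the front has arbitrary free components. Its lacunary components are $n_a=1-w_a$, $1\le a\le m$, where $w_1\le1/10$ and $0<w_{a+1}\le w_a/10$. Give the site $x$ the time window $[n\cdot x,n\cdot x+1]$. It is removed at the first time in its window at which at least $\theta_x$ neighbors have been removed, or else at the end of its window. Write $T(x)=n\cdot x+t(x)$ for its removal time.

We run this sweep in a cube $Q$, with $\theta=-\infty$ outside (early boundary) or $\theta=+\infty$ outside (late boundary). The times increase with the thresholds and with the endpoints of the windows. A \emph{density} is an expected number per site as $Q\uparrow\Z^B$, along a subsequence where the limits exist, so boundary terms can be ignored. Constants $C$ in estimates for the sweep are absolute. Elsewhere they may depend on parameters already fixed, but never on $d$.

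\emph{(A) Let $1\le a<m$ and $\eta=w_{a+1}$. The densities $q_a$ of $\{t>1-\eta\}$ and $r_a$ of $\{t\le\eta\}$ satisfy}
\begin{equation}
q_ar_a\le \frac{C\sigma}{a},\qquad
\max(q_a,r_a)^2\le C\Big[\Big(\frac\sigma a\Big)^{1/4}+\frac{f+1}{\sigma}\Big]. \label{ends}
\end{equation}
The proof uses only that $\xi$ has mean $j+O(1)$, variance $O(\sigma^2)$ and atoms of mass $O(1/\sigma)$.

Shorten all windows by $\omega$ at both ends and call the resulting field $t^\omega$. By monotonicity $|t^\omega-t^{\omega'}|\le|\omega-\omega'|$, and each $t^\omega$ has a translation-invariant limit as $Q\uparrow\Z^B$. We use this limit for the first inequality. Take $\omega=w_{b+1}$. In each lacunary direction beyond $b$, the lower neighbor of a site leaves before its window opens and the upper one leaves after it closes. Hence the parallel sublattices spanned by the free directions and $1,\dots,b$ evolve independently.

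For this $\omega$ let $X_b=\{t^\omega\ge1-2\omega\}$ and $Y_b=\{t^\omega\le2\omega\}$. These sets decrease with $b$, and $X_a\supset\{t\ge1-\eta\}$, $Y_a\supset\{t\le\eta\}$. If $x\in X_b$ and $x+e_b\in Y_b$, then
\[
T(x+e_b)-T(x)\le6w_{b+1}-w_b<0 .
\]
Such an $x$ has fewer than $\theta_x$ strictly earlier neighbors, and its $m$ lower lacunary neighbors are among them. So this happens for at most $(f+j-\xi_x)_+$ values of $b$. Independence and a telescoping sum now give
\[
a\,\PP(x\in X_a)\PP(x\in Y_a)\le\sum_{b=1}^a\PP(x\in X_{b-1},\,x+e_b\in Y_{b-1})
\le2+\EE(f+j-\xi)_+\le C\sigma .
\]

For the second inequality return to $Q$. Let $\bar t$ be $t$ truncated to $[\eta,1-\eta]$, put $s_x=n\cdot x+\bar t(x)$, and let $M_x$ count the neighbors removed by time $s_x$. An edge $xy$ contributes exactly one to $\sum M_x$ unless $|s_x-s_y|\le\eta$.

There are at most $f+2$ such exceptional edges per site. None has direction $b>a+1$. One with $y=x+e_b$ and $b\le a$ needs $1-\bar t(x)$ or $\bar t(y)$ to lie in $[0.45w_b,1.1w_b]$, and these intervals are disjoint.

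If $\eta<t(x)\le1-\eta$, then $M_x-\theta_x$ lies between zero and the number of exceptional edges at $x$. Since $\EE\theta=|B|+O(1)$, the averages
\[
A_+=\big\langle(M-\theta)1_{t\le\eta}\big\rangle,\qquad
A_-=\big\langle(\theta-M)1_{t>1-\eta}\big\rangle
\]
differ by at most $C(f+1)$. Counting lacunary neighbors and using Cauchy--Schwarz gives $A_+\le f+C\sigma\sqrt{r_a}$ and $A_-\le f+C\sigma\sqrt{q_a}$.

For a time $s$ inside the window of $x$, let $N_x$ count the neighbors removed by time $s$ when $\theta_x$ is set to $+\infty$. It is independent of $\xi_x$, and $x$ is removed by time $s$ exactly when $\theta_x\le N_x$. The true count is at least $N_x$, with equality if $x$ is still present. The bound on the atoms therefore gives $A_+\ge\sigma r_a^2/C-1$ and $A_-\ge\sigma q_a^2/C$. Together with $\min(q_a,r_a)^2\le C\sigma/a$, this proves (A).

Next we need the balance of forces in the sweep. A removed site sends a \emph{hit} to each neighbor still present, and every site counts the hits delivered to it. At each time we first remove all the \emph{roots}, which are of two kinds. An opening root is a site whose window opens when its count is at least $\theta$, and the excess is its \emph{surplus}. A closing root is a site still present when its window closes, and its shortfall is its \emph{deficit}.

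Pending hits are then delivered one by one, in an order of our choice. Hits to sites whose windows have not opened are delivered at once. A site with an open window is \emph{triggered}, and removed, when its count reaches $\theta$. A hit is \emph{wasted} if its target is removed before delivery. Every edge carries exactly one hit unless it joins two simultaneous roots. Counting edges gives the identity between densities
\begin{equation}
\EE\xi-j=\text{surplus}-\text{deficit}+\text{waste}+\text{edges joining simultaneous roots}. \label{balance}
\end{equation}
Call a present site with an open window \emph{critical} if its count is $\theta-1$. Given the history, such sites are critical independently. The conditional probability is $\PP(\xi=u\mid\xi\le u)$, where $u=|B|+j-1-\text{count}$.

Roots are artifacts of the windows. Opening roots spoil a pinned front and closing roots spoil a moving one. When one kind is rare we can cancel it against the other, using additional directions $I=G_1\cup\dots\cup G_K$. Given a large $M$, let $|G_K|=M$ and $|G_\ell|=\lceil|G_{\ell+1}|^{1/2}\rceil$, stopping at the first size not exceeding $10$. Then $3^K=O(\log^2M)$. We also allow one direction to be deleted from one group.

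Suppose the \emph{slices} $\Z^B\times\{z\}$, $z\in\Z^I$, carry independent copies of a translation-invariant field. In it some sites are \emph{helpers} and some are \emph{clients}, each client $x$ having a demand $D_x\ge1$. Let $U_1$ be the set of clients. Call $a\in G_\ell$ \emph{valid} for $x$ if $x+e_a$ is a helper and
\[
x+e_a-e_b\notin U_{\ell'}\qquad\text{for all }\ell'\le\ell\text{ and }b\in G_{\ell'}\setminus\{a\}.
\]
Let $U_{\ell+1}$ consist of the $x\in U_\ell$ with fewer than $D_x$ valid directions in $G_\ell$. Let $\ell(x)\le K+1$ be the largest $\ell$ with $x\in U_\ell$. If $\ell(x)\le K$, the sites $x+e_a$ with $a\in G_{\ell(x)}$ valid are said to \emph{serve} $x$. There are at least $D_x$ of them.

\emph{(B) Fix $r>0$ and an exponential bound on $\PP(x\in U_1,\,D_x>u)$. There is $q>0$, independent of $M$ and $B$, with the following property. If helpers have probability at least $r$ and clients at most $q$, then each direction is valid with probability at least $r/2$, and $\PP(x\in U_{\ell+1})\le Ce^{-|G_\ell|/C}$.}

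Membership of $x$ in $U_\ell$ depends only on slices with the same $G_\ell,\dots,G_K$ coordinates as $x$. Validity of $a\in G_\ell$ thus depends on slices whose $G_\ell$ coordinates differ from those of $x$ by $e_a$ or $e_a-e_b$. These families are disjoint for distinct $a$, so the validity events are independent. Each has probability at least $r-\sum_{\ell'\le\ell}|G_{\ell'}|\PP(x\in U_{\ell'})$.

As long as this is at least $r/2$, the binomial tail and the tail of $D_x$ give the stated bound, with $C$ independent of $q$. The sum is then at most $10q+\sum_{g\ge1}g\min(q,Ce^{-\sqrt g/C})$. This is below $r/2$ for small $q$, so (B) follows by induction.

For a given $\delta>0$ put $W_\ell=3^{-\ell}\delta/10$ and $n_a=1-W_\ell$ for $a\in G_\ell$. For clients put $v(x)=n\cdot x-W_{\ell(x)+1}$. If $y$ serves $x$ and $x'=y-e_b$ is another client, then
\begin{equation}
v(x')\le v(x)-W_{K+1}. \label{gap}
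\end{equation}
Indeed, with $\ell=\ell(x)$ and $b\in G_g$, we have $v(x')-v(x)=W_g-W_\ell-W_{\ell(x')+1}+W_{\ell+1}$. If $g>\ell$ this is at most $-W_{\ell+1}$, and the same holds for an extra direction with $n_b=1$. If $g\le\ell$, validity gives $\ell(x')<g$, and the difference is at most $-2W_{\ell+1}$. In particular a helper serves at most one client.

\medskip

We now turn to the infinite lattice and prove (\ref{high}). The first step is to find a front with a large waste. Take $f=\lfloor\alpha\sigma\rfloor$ and $a=\lceil\sigma/\alpha\rceil<m$, with the absolute constant $\alpha$ so small that (\ref{ends}) gives $r_a\le1/8$. Choose the free components with $|n_i|\le\eta/4$, where $\eta=w_{a+1}$. Take $1$ and the components of $n$ rationally independent, so that no two roots are simultaneous. Use the early boundary.

At least half of the plaquettes spanned by two free directions have $t>\eta$ at all four corners. Assign a plaquette to its first removed corner $x$ whenever $t(x)>\eta$. At that moment the other three corners have open windows, and their lower neighbors in directions $b\ge a+2$ have already left. Their counts are thus at least $m-a-1$. The Poisson law is log-concave, so each of them is critical with probability at least
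\[
\PP(\xi=j+f+a)\ge\beta/\sigma ,
\]
where $\beta>0$ is absolute. Thin these independent events so that each has probability exactly $\beta/\sigma$.

There are at most $2f^2$ plaquettes at $x$, and each shares another corner with at most $4f$ of them. Suppose $H$ of them are assigned to $x$. For large $\sigma$, Bonferroni's inequality shows that one of these has three critical corners with probability at least $H(\beta/\sigma)^3/2$.

In that event all four edges of the plaquette carry hits, and only three can be delivered. If a hit from $x$ is wasted, charge $x$ to it. Otherwise $x$ triggers both adjacent corners, and one of the two other edges carries a wasted hit, to which we charge $x$. A wasted hit can be charged only by its sender and by the two sites that triggered its endpoints. Therefore
\[
\text{waste}\ge\frac{f(f-1)}{24}\Big(\frac\beta\sigma\Big)^3\ge\frac{2\kappa}{\sigma},
\]
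which defines $\kappa\le1$.

By monotonicity we may take $h=\kappa/\sigma$. Then (\ref{balance}) gives a deficit density of at least $\kappa/\sigma$. A deficit is at most $f+j-\xi$, so closing roots have density at least $q_*=\kappa^2/(C\sigma^4)$, whatever $m$ is. By (\ref{ends}) with $a=m-1$, the density of $\{t=0\}$ tends to zero as $m\to\infty$.

Roots with deficit at least two also have density bounded below. A site is a closing root when $\xi_x$ is below an integer that is independent of $\xi_x$. As $\PP(\xi=0)<q_*/2$, this integer is at least two at a density of sites at least $q_*/2$. At such a site $\xi_x=0$ gives a deficit of at least two.

Fix a large $Q$, and redefine $t$ as the maximum of the sweeps in all translates of $Q$. This is a translation-covariant function of $\xi$ with finite range. Using the maximizing translate for the first property below, and any fixed translate for the other two, we obtain the following.

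\emph{(C) There is $r>0$ such that, for any $q>0$, one can choose $m$ and $Q$ with these properties. A site with $t>0$ has fewer than $\theta_x$ neighbors with smaller $T$. Sites with $t=0$ have probability less than $q$. Sites with $t=1$ and at most $\theta_x-2$ neighbors with smaller $T$ have probability greater than $r$.}

Each $T(x)$ equals $n\cdot z$ or $n\cdot z+1$ for a unique site $z=z(x)$ at bounded distance, its \emph{anchor}. Let $\delta>0$ bound from below the nonzero values of $t$, of $1-t$, and of $|T(x)-T(y)|$ for neighbors.

Apply (B) with the directions in $I$ reversed and $M=\lceil\log^2d\rceil$. The clients are the sites with $t=0$, with demands $D_x=\max(1,f+1+\xi_x-j)$. The helpers are the sites in the last part of (C). Now $v(x)=n\cdot x+W_{\ell(x)+1}$, and (\ref{gap}) becomes $v(x')\ge v(x)+W_{K+1}$.

Let $A=B\cup I$, and let $J$ be the remaining directions of $\Z^d$. Call the copies of $\Z^A$ \emph{fibers}. Put $n_i=\Lambda$ for $i\in J$, where
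\[
N=\lceil\sqrt{\log d}\,\rceil,\qquad \Lambda=128(2N+1).
\]
From now on $\xi_x$ is the number of vacant sites $x+e_i$, $i\in J$. Within a fiber these numbers are independent binomials. They converge to the Poisson law as $d\to\infty$, so (B) and (C) apply for large $d$.

We modify $T$ into a function $\tau$, treating alike all sites of a slice with the same value. A value $n\cdot z$ with $z$ a client becomes $v(z)$. A value $n\cdot z+1$ becomes $v(x)+W_{K+1}/2$ if $z$ serves $x$, and is lowered by $2W_1$ otherwise. All other values are kept. The changes are at most $\delta/15$, and $0\le\tau(x)-n\cdot x\le1$.

Call a neighbor $y$ in the fiber of $x$ \emph{safe} for $x$ if it lies in the same slice with the same $T$, or if $\tau(y)\ge\tau(x)+W_{K+1}/2$. We claim that
\begin{equation}
\text{every }x\notin U_{K+1}\text{ has at least }|A|+1-j+\xi_x\text{ safe neighbors}. \label{safe}
\end{equation}
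If $t(x)>0$, then (C) gives $|B|+1-j+\xi_x$ safe neighbors in the slice. Each $x+e_b$ with $b\in I$ is also safe unless $x$ serves it. This is immediate except when $t(x)=1$ and $t(x+e_b)=0$, where it follows from (\ref{gap}) or from the shift by $2W_1$. A serving helper loses one neighbor this way but has a spare one in its slice. A client has $m+|I|$ safe upper neighbors and at least $D_x$ safe helpers. This proves (\ref{safe}).

It remains to bend the front around rare defects. For this we use a form of Lipschitz percolation.

\emph{(D) Consider a countable family of points in a metric space, each with a forbidden open interval of length $\Delta$. Let $\Psi(x)$ be the supremum of}
\[
u\Delta-\dist(x,z_1)-\dist(z_1,z_2)-\dots-\dist(z_{u-1},z_u)
\]
\emph{over sequences of $u\ge0$ distinct members. If $\Psi$ is finite, some $1$-Lipschitz $\psi$ with $0\le\psi\le\Psi$ avoids the forbidden interval at every member.}

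Start from $\psi=0$ and visit each member infinitely often. Whenever $\psi(z)$ lies in the interval of $z$, with upper end $c$, replace $\psi$ by $\max(\psi,c-\dist(z,\cdot))$. Each member acts at most once and raises its own value by less than $\Delta$. By induction $\psi(x)$ is bounded by the value of a sequence of members that have already acted. The increasing limit proves (D).

Let $R_0$ bound the $\ell^1$ distance from a site to its anchor, and between the anchors of neighbors in a fiber. Set $\gamma=W_{K+1}/(4R_0)$, so that $1/\gamma=O((\log\log d)^2)$. Give edges in $A$ length $\gamma$ and edges in $J$ length $\Lambda/4$. Perform the construction above also with all directions reversed, obtaining $\tau'$ and anchors $z'$.

Call $x$ a \emph{defect} if it belongs to $U_{K+1}$ in either construction, or has more than $M$ vacant neighbors, or has more than $N$ vacancies within distance $\Lambda$ in its fiber. This event depends only on sites within distance $\Lambda$. Within a fiber that ball has at most $(2|A|+1)^{\Lambda/\gamma}=d^{o(1)}$ sites. With (B), it follows that defects have probability at most $d^{-N/2}$.

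Choose a maximal set of defects at mutual distances greater than $2\Lambda$. Apply (D) with $\Delta=8\Lambda/\gamma$, forbidding $|n\cdot z+\psi(z)|<\Delta/2$. For integer $u$, a ball of radius $u\Delta$ has at most $V^u$ sites, where
\[
V=(2|A|+1)^{\Delta/\gamma}(2d+1)^{4\Delta/\Lambda}=d^{o(N)} .
\]
From a given $x$ there are at most $(4V^2)^u$ sequences of $u$ sites with total length less than $u\Delta$. A separated sequence consists of defects with probability at most $d^{-Nu/2}$. So $\Psi$ is almost surely finite, and $\Psi(0)=0$ with probability at least $1-1/d$.

Call the resulting function $\psi_1$, and let $\phi(x)=n\cdot x+\psi_1(x)$. Over distance $2\Lambda$ the function $\phi$ changes by at most $2\Lambda(1+1/\gamma)$. Hence every defect has $|\phi|\ge4\Lambda$.

Apply (D) again within each fiber, with $\Delta=16$. List each vacancy with $|\phi|<4\Lambda$ twice, forbidding $|\phi+\psi-2\Lambda|<8$ and $|\phi+\psi+2\Lambda|<8$. None of these vacancies is a defect, so any $2N+1$ consecutive members of a sequence cover a length greater than $\Lambda$. We obtain a function $0\le\psi_2\le\Lambda/8$. Set $\psi=\psi_1+\psi_2$ and $\Phi(x)=n\cdot x+\psi(x)$. Along an edge in $A$, $\Phi$ changes by at most $2$. Along an edge in $J$ it increases by between $5\Lambda/8$ and $11\Lambda/8$.

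Let $S$ be the set of occupied sites satisfying
\[
\tau(x)+\psi(z(x))\ge-2\Lambda,\qquad \tau'(x)-\psi(z'(x))\ge-2\Lambda .
\]
The first inequality holds if $\Phi\ge-2\Lambda+3$ and fails if $\Phi<-2\Lambda-3$, and the second behaves symmetrically. In particular $S$ contains no defect. We check that it is stable.

Take $x\in S$. If $|\Phi(x)|\le2\Lambda-5$, both inequalities hold at all its neighbors in $A$, and at one neighbor in each direction of $J$. At most $M\le|A|$ of these sites are vacant, so at least $d$ are in $S$.

If $|\Phi(x)+2\Lambda|\le5$, its neighbors in the fiber are occupied and satisfy the second inequality. The safe ones also satisfy the first, because $2\gamma R_0=W_{K+1}/2$. All the occupied sites $x+e_i$, $i\in J$, are in $S$ as well. By (\ref{safe}) the total is at least
\[
(|A|+1-j+\xi_x)+(|J|-\xi_x)=k .
\]
The other face is symmetric, so $S$ is stable. It contains the origin if the origin is occupied and $\psi_1(0)=0$. This proves (\ref{high}).

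\medskip

We next consider empty boundaries and prove (\ref{low}). We may take $h=\epsilon/\sigma$. Use the late boundary, $m>\sigma^5+1$, and a single free direction $i$, with an arbitrary component $n_i=\nu$.

It is convenient to lower $\xi$ slightly. Whenever $\xi<j-\sigma\log\sigma$, replace it by minus an independent geometric variable of parameter $1/\sigma$, and call the result $\xi^-$. The mean changes by $o(1/\sigma)$, and (A) still applies. At any $u\ge j-\sigma\log\sigma$, each of the preceding $\lfloor\sigma/\log\sigma\rfloor$ Poisson weights is at least a constant times the weight at $u$. So a delivered hit now triggers its target with conditional probability at most
\[
\lambda=C\log\sigma/\sigma .
\]
Take $a=\lceil\sigma^{7/5}\rceil$ and $\eta=w_{a+1}$. By (\ref{ends}), $q_a+r_a\le C\sigma^{-1/20}$. The same bound at index $m-1$ shows that roots have density at most $C\sigma^{-1/2}$.

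At a given time, say that $x$ \emph{owns} the edge to $x+e_b$ if the time left in its window lies in $[w_b/2,w_b]$. It owns the edge to $x-e_b$ if the time since its window opened lies in that interval. A site owns at most one edge at a time, and a root owns none when it is removed. The windows at the two ends of an edge in direction $b$ overlap for a time $w_b$, and throughout the overlap at least one end owns the edge.

Among hits to open windows, call those in direction $i$ \emph{lateral}, those along an edge owned by the target \emph{regular}, and the rest \emph{backward}. At any one time a site can receive at most three non-backward hits. Deliver backward hits first, then regular hits sent by non-roots, and then the rest.

A site sends at most one backward hit. It sends none if it is a root or was triggered by a regular hit, since in the latter case its owned edge leads to a removed site. Lateral and backward hits each have density at most one, so they trigger sites of density at most $2\lambda$. Thus backward hits have density at most $2\lambda$, and they trigger sites of density at most $2\lambda^2$. They are delivered immediately and never wasted, and each site they trigger wastes at most three hits.

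Any other waste requires a \emph{collision}, meaning a target and a time at which two non-backward hits are pending together. Given a collision, the target is then triggered at that time by a non-backward hit with probability at most $3\lambda$. Hence
\begin{equation}
\text{waste}\le6\lambda^2+6\lambda\times\text{density of collisions}. \label{coll}
\end{equation}

We also note that, for any fixed interval of length $\eta$, the sites with $t$ in that interval have density at most $C\sigma^{-1/20}$. Outside $(\eta,1-\eta]$ this is the bound on $q_a+r_a$. During the rest of the interval a site can own only one edge, which gives a contribution of at most $3\lambda+2\lambda^2$.

Let $x$ and $y$ be the senders of the first two colliding hits. Take $x$ lateral, and the earlier of the two if both are. Each site is a lateral sender in at most two collisions. There are four cases.
\begin{enumerate}
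\item A lateral sender is a root or was triggered by a backward hit. This has density $O(\sigma^{-1/2})$.
\item The hit from $y$ is regular, in a direction $b>a$. Then $t(x)$ lies in one of four fixed intervals of length $\eta$. This has density $O(\sigma^{-1/20})$.
\item The hit from $y$ is regular, in a direction $b\le a$, and $y$ is a root or was triggered by a backward hit. Given $y$ there are $4a$ choices of $x$. Roots are known before any delivery, and each choice of $x$ is then triggered at that time by a non-backward hit with probability at most $3\lambda$. The density is $O(a\lambda\sigma^{-1/2}+a\lambda^2)$.
\item None of the above holds. Both senders were then triggered by non-backward hits, and $y$ was triggered after $x$. Indeed, while a regular hit from a non-root is pending, our order of delivery removes only sites with the same $i$-th coordinate as its sender. Given $x$ there are at most four choices of $y$, so the density is $O(\lambda)$.
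\end{enumerate}
By (\ref{coll}) the waste is $O(\lambda\sigma^{-1/20})=o(1/\sigma)$, uniformly in $\nu$ and $m$.

An edge between simultaneous roots has direction $i$, because roots own nothing. There is thus at most one such edge per root. Every closing root has deficit at least one. For $j\ge j_0(\epsilon)$, (\ref{balance}) therefore gives
\[
\text{surplus}+\text{density of opening roots}\ge h/2 .
\]
A surplus is at most $1+\xi^--j$, so opening roots have density at least some $r_*>0$ independent of $\nu$ and $m$.

The count of a site when its window opens is independent of its own $\xi^-$. Choose $u$ with $\PP(\xi^->u)\le r_*/2$. Then roots with surplus at least two have density at least $r_*\PP(\xi^-\ge u+2)/2>0$. By (\ref{ends}), the density of closing roots tends to zero as $m\to\infty$.

Fix a large $Q$. Postpone the $u$-th site triggered at each time by $u\delta$, where $(|Q|+2)\delta$ is smaller than all gaps between distinct window endpoints in and next to $Q$. Then take the minimum of the resulting times over all translates of $Q$. Call $y$ \emph{earlier} than $x$ if $T(y)\le T(x)-\delta$. As for (C), we obtain the following.

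\emph{(E) There is $r>0$ such that, for any $q>0$, all large $m$ and every $\nu$, there are $\delta=\delta(\nu)>0$ and a translation-covariant function $t\in[0,1-\delta]\cup\{1\}$ of the thresholds, of finite range, with these properties. For arbitrary thresholds, a site with $t<1$ has at least $\theta_x$ earlier neighbors. Sites with $t=1$ have probability less than $q$. Sites with $t=0$ and at least $\theta_x+2$ earlier neighbors have probability greater than $r$.}

The last sites will be the helpers. Note that every site with $\theta_x\le-2$ is one. The clients are the sites with $t=1$, with demands $D_x=\max(1,\theta_x-|B|+1)$. Choose $q$ by (B), and then fix $m$.

Divide the directions of $\Z^d$ into $m+1$ lacunary ones, the groups $I$ with $M=\lfloor d^{4/5}\rfloor$, a further set $G$ of $M$ directions with $n_a=1$, and the remaining set $J$ with $n_a=2$. A \emph{scheme} $(i,\nu)$ takes any direction $i$ out of its class and makes it the free direction, with component $\nu$. The set $B$ then consists of $i$ and the lacunary directions.

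Cover $[-3,2]$ by finitely many open intervals with centers $\nu$ and radii $\delta(\nu)/8$, including the center $-3$. We use only these values of $\nu$, and define $W_\ell$ with the smallest $\delta$ that occurs. These choices do not depend on $d$.

Fix a scheme, and let $\xi_x$ count the vacant sites $x+e_a$, $a\in J$. Call $x$ \emph{rich} if $\xi_x\ge|B|+j+2$. This has probability at least $3r'$, for some $r'>0$ independent of $d$. Call $x$ \emph{poor} if fewer than $r'M$ of the sites $x+e_a$, $a\in G$, are rich. Let $\pi_x$ count the poor neighbors of $x$. Carry out (E) and the construction of the sets $U_\ell$ with
\[
\theta_x=|B|+j-\xi_x^-+\pi_x .
\]
Using the normal of the scheme, define $\tau(x)=T(x)-W_{\ell(x)+1}$ for clients and $\tau(x)=T(x)+\delta/2$ otherwise.

\emph{(F) For each $x_0$ there is an exceptional event of probability at most $\exp(-d^{3/2}/C)$, determined within distance $O(\log^2d)$, outside which the following holds. If $x_0$ is not poor and belongs to a stable set $S$, then $S$ contains a non-poor site $x'$ with}
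\[
\tau(x')\le\tau(x_0)-\delta/4,\qquad |x'-x_0|_1\le R=O(\log^2d).
\]
\emph{The $i$-th coordinate changes by at most one, and it does not decrease if $\nu=-3$.}

Let $L(x)$ consist of the earlier neighbors of $x$ in its slice and all the sites $x-e_b$, $b\notin B$. Every $z\in L(x)$ has $\tau(z)\le\tau(x)-\delta/3$. For $x\in S$, let $s_x$ count the non-poor sites of $L(x)\cap S$. Let $E_x$ count the earlier neighbors in the slice, and $\mu_x$ the sites $x+e_a\notin S$ with $a\in I\cup G$. Since $x$ has at most $d+j-1$ neighbors outside $S$,
\begin{equation}
s_x\ge E_x-\theta_x+\mu_x+1 . \label{count}
\end{equation}
So $s_x\ge1$ for non-clients, and $s_x\ge3$ for helpers. Whenever $s_x\ge1$ we can take a \emph{long step}, to a non-poor site of $S$ where $\tau$ is lower by at least $\delta/3$.

A client has $E_x\ge|B|-1$. If $s_x=0$, then (\ref{count}) gives $\mu_x<D_x$. Unless $x\in U_{K+1}$, some $y\in S$ therefore serves $x$. Choose a non-poor $z\in L(y)\cap S$ other than $x$. Since $s_y\ge3$, we may also forbid one more prescribed site.

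If $z=y-e_b$ is a client and $b\in I\cup G$, then (\ref{gap}) lowers $\tau$ by at least $W_{K+1}$. Call this a \emph{short step}. In every other case $\tau(z)\le n\cdot y-\delta/2+W_1$, and going from $x$ to $z$ is a long step.

Now put $N=\lfloor d^{7/10}\rfloor$. Let $R'=O(\log^2d)$ exceed $R$ by the range of the construction, and suppose there are at most $N$ poor sites within $\ell^1$ distance $R'$ of $x_0$. If $s_{x_0}\ge1$ we are done. Otherwise the count leading to (\ref{count}), with $\xi_{x_0}\ge0$, gives $\mu_{x_0}\le j+N$. A poor site is adjacent to at most two neighbors of $x_0$. So for at least $r'M/2$ directions $a\in G$, the site $y=x_0+e_a$ is rich, lies in $S$ and has $\pi_y=0$. Such a site is a helper.

For each such $a$, move to a non-poor site of $L(y)\cap S$ other than $x_0$. Either this is a long step, or it raises $\tau$ by at most $2W_1\le\delta/15$ and lands in
\[
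Z_a=\{x:\ (x-x_0)_a=1,\ \ (x-x_0)_b\le0\text{ for }b\in G\setminus\{a\},\ \ (x-x_0)_b=0\text{ for }b\in J\}.
\]
Continue from there, always forbidding the step $-e_a$. Short steps then stay in $Z_a$. After one long step, or $O(3^K)$ short steps, we reach a site as in (F). Only a final long step can change the $i$-th coordinate, and it goes to an earlier neighbor. This gives the last assertion of (F). Thus failure requires a site of $U_{K+1}$ within distance $R$ in at least $r'M/2$ of the disjoint regions $Z_a$.

We estimate the two exceptional events. Poverty of $x$ depends on the sites $x+e_a+e_b$ with $a\in G$, $b\in J$. Its overlap with the test at another site is removed by discarding one $a$ or one $b$. For $N+1$ given sites, discarding at most $N$ directions at each makes the tests independent. Poverty implies failure of the reduced test, which has probability at most $e^{-M/C}$. So the probability of more than $N$ poor sites in the ball is at most
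\[
\big[(2d+1)^{R'}e^{-M/C}\big]^{N+1}\le\exp(-d^{3/2}/C).
\]

Next prescribe a set of at most $N$ sites in the ball, and run the construction with these as the poor sites. Discard the regions $Z_a$ that contain one of them. In any other region, each copy of $\Z^{B\cup I}$ has at most $N$ sites with $\pi>0$. For a given $x$ they affect at most $N$ of the independent validity tests in $G_K$, and they raise $D_x$ by at most $N$. Since $N=o(M)$, the proof of (B) still gives $\PP(x\in U_{K+1})\le Ce^{-M/C}$. Different regions are independent. Summing over the prescribed sets bounds the probability of failure by
\[
(2d+2)^{R'N}\,2^M\big[(2d+1)^RCe^{-M/C}\big]^{r'M/2-N}\le\exp(-d^{3/2}).
\]
This proves (F).

A single moving orientation would not suffice, because a rare obstacle can hold a corner of a finite stable set. We use the whole family of schemes to go around obstacles. With $n$ the original normal, set
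\[
F_0(x)=-\frac{n\cdot x}{|n|_1},\qquad F_{i,\nu}(x)=F_0(x)+\frac{(n_i-\nu)x_i}{|n|_1}.
\]
For each $i$ choose $n_i=\nu_0>\dots>\nu_{P-1}=-3$ so that consecutive values lie in a common interval of our cover. Add $\nu_P=n_i-2|n|_1$. Here $P$ does not depend on $d$. Calling consecutive functionals adjacent gives a tree centered at $F_0$, of diameter $2P$.

From now on distances are in the sup norm. All these functionals are $3$-Lipschitz, and
\begin{equation}
\max_F F(x)\ge |x|_\infty/(5d). \label{span}
\end{equation}
To see this, call the maximum $\mu$. The functionals $F_{i,\nu_P}=F_0+2x_i$ average to $-F_0$ with weights $n_i/|n|_1$. Hence $|F_0(x)|\le\mu$ and $x_i\le\mu$ for all $i$. It follows that $n_ix_i/|n|_1\ge-2\mu$, which gives (\ref{span}).

Put $L_0=d^3$ and $v_0=d^{-3}$. Call $x$ \emph{$0$-bad} if an exceptional event occurs for some scheme within distance $L_0$. This has probability at most $\exp(-d^{7/5})$.

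Suppose $x\in S$ is not $0$-bad, and let $F,F'$ be adjacent. Use the scheme whose interval contains both their parameters, or the scheme $\nu=-3$ for a last pair. If $x$ is poor, first step to a non-poor neighbor in $S$, in a direction other than $i$. Then apply (F) $d^2$ times. Each application lowers $\tau(x)+(\nu'-\nu)x_i$ by at least $\delta/8$, for both parameters $\nu'$. Also, $\tau$ differs from its linear part by at most one. We reach a site $y\in S$ satisfying the case $l=0$ of
\begin{equation}
|y-x|_\infty\le L_l,\qquad F(y-x)\ge v_lL_l,\qquad F'(y-x)\ge v_lL_l . \label{move}
\end{equation}

For the higher scales set
\[
E=65d\,(12d^3)^{2P},\quad \Gamma_l=2^{l+4}(E+4)d^3,\quad
L_{l+1}=\Gamma_lL_l,\quad v_{l+1}=v_l-\frac{4(E+4)}{\Gamma_l}.
\]
Then $v_l\ge v_0/2$. Call $x$ \emph{$(l+1)$-bad} if within distance $L_{l+1}$ there are two $l$-bad sites more than $4L_l$ apart. We claim that the move (\ref{move}) is available for every adjacent pair, whenever $x\in S$ is not $l$-bad and $S$ is a connected stable set of diameter at least $L_l$.

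Assume this at scale $L=L_l$, and let $x$ and $S$ satisfy the hypotheses at the next scale. All $l$-bad sites within $L_{l+1}$ of $x$ lie within $4L$ of one site $o$. Make moves for the pair $F,F'$ until an $l$-bad site is met. If this happens, use connectedness to choose $z\in S$ with $|z-o|_\infty=65dL$. By (\ref{span}), some functional $H$ has $H(z-o)>12L$, and this inequality keeps $z$ away from the bad sites.

Let $H'$ be adjacent to $H$. Moves for the pair $H,H'$ preserve the inequality. If $|z-o|_\infty\le bL$ with $b\ge13$, at most $5b/v_l$ such moves also give $H'(z-o)>12L$, and they replace $b$ by at most $6b/v_l$. Following the tree, after at most $2P$ stages we have $F(z-o)>12L$, and we have stayed within $EL$ of $o$.

From then on, moves for $F,F'$ never meet a bad site. Make $\Gamma_l-E-4$ of these moves in total. The detour has displacement at most $(E+4)L$, and costs each functional at most three times that. This proves (\ref{move}) at scale $l+1$.

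Being $l$-bad is determined within distance $2L_l$. Its probability $\varpi_l$ therefore satisfies $\varpi_{l+1}\le(2L_{l+1}+1)^{2d}\varpi_l^2$. Since $\log L_l=O((l+1)^2\log d)$, we get $\varpi_l\le\exp(-2^{l-1}d^{7/5})$.

Let a finite connected stable set contain the origin, and let $l$ be the least index for which its diameter is below $L_{l+1}$. A site of the set maximizing $F_0$ admits no move, so it is $l$-bad. Consequently
\[
\rho_0\le\sum_{l\ge0}(2L_{l+1}+1)^d\varpi_l\le e^{-d},
\]
which is (\ref{low}). By Borel--Cantelli, the diameters of all such sets are almost surely bounded. Any finite path in the union of the finite stable sets lies in one finite connected stable set. So that union has no infinite cluster.

\medskip

Finally we bound the width of the transition with empty boundaries. Let $\chi_x$ indicate that $x$ survives in the cube $x+[-L,L]^d$ with empty boundary. Its mean $\rho_L$ increases to $\rho_0$. For $k\le d$, culling a site decreases the edge boundary of the occupied set, a standard observation \cite{BP}. Hence
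\[
\lim_{L\to\infty}\PP(\chi_0\ne\chi_{e_1})\le2p(1-p).
\]
By (\ref{low}) we need only consider $h\le1$. Fix such a $p$ with $u<\rho_0(p)<1-u$. Let $g$ be the average of $\chi_x$ over a subcube $\{0,1\}^b$, where $b=\lfloor ud/(12(j+1))\rfloor$. For large $L$,
\[
\mathrm{Var}\,g\ge\rho_L(1-\rho_L)-\frac b2\,\PP(\chi_0\ne\chi_{e_1})\ge\frac u4 .
\]

Let $D_yg\in[0,1]$ be the change in $g$ when $y$ goes from vacant to occupied. Talagrand's inequality for product Bernoulli measures \cite{Tal} gives
\[
\mathrm{Var}\,g\le C\,p(1-p)\log\frac{2}{p(1-p)}\;
\sum_y\frac{\|D_yg\|_2^2}{\log(e\|D_yg\|_2/\|D_yg\|_1)} .
\]
Write $I_y=\|D_yg\|_1$. Russo's formula and translation invariance give $\sum_yI_y=\rho_L'$ and $I_y\le2^{-b}\rho_L'$.

Either $\rho_L'>2^{b/2}$, or all $I_y\le2^{-b/2}$. In the latter case each summand is at most $CI_y/b$, as one sees by comparing $\|D_yg\|_2$ with $I_y^{3/4}$. In both cases $\rho_L'\ge d^2/(C\log d)$. Since $\int\rho_L'\,dp\le1$, Fatou's lemma gives (\ref{width}).

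Culling also never decreases the number of occupied edges minus $k-1$ times the number of occupied sites. Per site, this quantity starts at $-ph$ and ends at most at $j\rho_0$. Thus $\rho_0\ge-ph/j$. Applying this at $h/2$ and using (\ref{width}) shows that $\rho_0\to1$ at every fixed $h<0$.

In conclusion, for $j$ and then $d$ large, the $(d+1-j)$-core of the hypercubic lattice has two distinct phases on an interval of $p$ of length at least $(\kappa-\epsilon)/(d\sqrt j)$. The transition seen with empty boundaries is much narrower than this interval, and it is not the transition of the infinite lattice. The lower bound supplied by empty boundaries can therefore miss almost the whole core, even in the thermodynamic limit.

It remains open whether $\rho$ and $\rho_0$ have true jumps at fixed $d$, and how small $j$ and $d$ can be taken. For $k=d=4$ the question of coexistence could be examined numerically, by comparing the depinning thresholds of fronts with different orientations.

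\begin{thebibliography}{99}

\bibitem{Chalupa} J. Chalupa, P. L. Leath and G. R. Reich, J. Phys. C {\bf 12}, L31 (1979).

\bibitem{Schon} R. H. Schonmann, Ann. Probab. {\bf 20}, 174 (1992).

\bibitem{HL} I. Hartarsky and L. Lichev, arXiv:2501.18976.

\bibitem{KP} V. Koval and Y. Peres, arXiv:2611.33087.

\bibitem{HS} A. B. Harris and J. M. Schwarz, Phys. Rev. E {\bf 72}, 046123 (2005).

\bibitem{PR} G. Parisi and T. Rizzo, cond-mat/0609777; Phys. Rev. E {\bf 78}, 022101 (2008).

\bibitem{Rizzo} T. Rizzo, Phys. Rev. Lett. {\bf 122}, 108301 (2019).

\bibitem{Xue} L. Xue {\it et al.}, arXiv:2311.13579.

\bibitem{Shi} Q. Shi, M. Li and Y. Deng, arXiv:2605.25812.

\bibitem{TBF} C. Toninelli, G. Biroli and D. S. Fisher, Phys. Rev. Lett. {\bf 96}, 035702 (2006); C. Toninelli and G. Biroli, J. Stat. Phys. {\bf 130}, 83 (2008).

\bibitem{TKD} L.-H. Tang, M. Kardar and D. Dhar, Phys. Rev. Lett. {\bf 74}, 920 (1995).

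\bibitem{Toom} A. L. Toom, in {\it Multicomponent Random Systems} (Dekker, New York, 1980), p. 549.

\bibitem{BG} C. H. Bennett and G. Grinstein, Phys. Rev. Lett. {\bf 55}, 657 (1985).

\bibitem{Lip} N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Electron. Commun. Probab. {\bf 15}, 14 (2010); N. Dirr, P. W. Dondl and M. Scheutzow, Interfaces Free Bound. {\bf 13}, 411 (2011).

\bibitem{GR} P. G\'acs and J. Reif, J. Comput. Syst. Sci. {\bf 36}, 125 (1988).

\bibitem{GH} J. Gravner and A. E. Holroyd, arXiv:1705.01652.

\bibitem{BP} J. Balogh and G. Pete, Random Struct. Algorithms {\bf 13}, 409 (1998).

\bibitem{Tal} M. Talagrand, Ann. Probab. {\bf 22}, 1576 (1994).

\end{thebibliography}
\end{document}
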